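\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Simple modules over free products via a dimension count]{Simple modules over free products of semisimple algebras via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a free product of finitely many finite dimensional semisimple algebras over an algebraically closed field. Buchanan, Dimitrov, Grace, Paquette, Wehlau and Xu determined the dimension vectors of the simple $A$-modules by adapting the Derksen--Weyman theory of stable decompositions. We give a short, self-contained proof of their theorem, for arbitrary factors and in any characteristic. A dimension count on Grassmannians reduces the existence of simple modules to an inequality, and this inequality follows, along with its exceptional case, by completing a square. The converse is linear algebra.
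\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A_1,\ldots,A_m$ be finite dimensional semisimple algebras over an algebraically closed field $\K$, and consider their free product
$$A=A_1*\cdots*A_m.$$
The restrictions of an $n$-dimensional $A$-module to the factors are described by the multiplicities $d_{ij}$ of the simple $A_i$-modules, whose dimensions we denote by $w_{ij}$. The main theorem of Buchanan, Dimitrov, Grace, Paquette, Wehlau and Xu \cite[Theorem 5.1]{B+} says that, apart from two explicit families of exceptions, a simple $A$-module with prescribed multiplicities exists exactly when
\begin{equation}\label{eq:criterion}
q_1+\cdots+q_m\le (m-1)n,\qquad\text{where } q_i=\max_j \frac{d_{ij}}{w_{ij}}.
\end{equation}
It also says that the general module with these multiplicities is then simple. The purpose of this paper is to prove that theorem directly; see Theorem \ref{thm:main}.

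\medskip

The proof in \cite{B+} turns simplicity into stability for representations of a quiver. It goes on to find the extremal rays of a cone of dimension vectors, to decompose a given vector along these rays, and to study the connectedness of an auxiliary quiver attached to the decomposition. The existence of stable representations is finally obtained by adapting the proof of a theorem of Derksen and Weyman \cite[Theorem 6.4]{DW}. Earlier, Adriaenssens and Le Bruyn \cite{AL} treated free products of two cyclic groups, and Le Bruyn \cite{LB} gave a procedure for finding the simple dimension vectors of formally smooth complex algebras. Both works rest on \'etale local quivers and on the classification of Le Bruyn and Procesi \cite{LP}. With all $w_{ij}=1$, condition \eqref{eq:criterion} also appears in Gerhardt's theorem on topological generation of ${\rm SL}_n$ \cite{Ge}. That theorem has a stronger conclusion, and is proved by induction on $n$ with the help of the subgroup structure of ${\rm SL}_n$.

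\medskip

We use none of these results. Instead, we show that the modules having a submodule of a given dimension vector are too few to fill the parameter space. The required estimate is obtained by summing the identity
\begin{equation}\label{eq:square}
(a+b)^2xy+(bx-ay)^2=(x+y)(b^2x+a^2y),
\end{equation}
where $a,b$ are the dimensions of the submodule and the quotient, and $x,y$ are the multiplicities in them of a simple $A_i$-module. This handles all submodules and all $w_{ij}$ at once, with no induction. The only geometry needed is that Grassmannians are projective, that affine space is irreducible, and that the dimension of a variety is at most that of a base plus that of the largest fibre.

\medskip

Several of the ingredients are known. The quiver and the link between simplicity and stability come from \cite{B+}; we reprove what we need. The dimension count of Lemma \ref{lem:count} is the standard one of Schofield \cite[Section 3]{Sc}, and related counts appear in \cite[Lemma 2.1]{Ge} and, for pairs of $C^*$-algebras, in \cite[Section 4]{DT}. The idea of settling such a count by a sum of squares goes back to Kac's treatment of the fundamental region of a quiver \cite{Kac}, although the vectors satisfying \eqref{eq:criterion} need not lie in that region. Our contribution is Lemma \ref{lem:inequality}, which makes the count succeed under the exact hypothesis of the theorem, and the extension of a familiar eigenspace argument to arbitrary $w_{ij}$ in Lemma \ref{lem:large}.

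\section{Modules and quiver representations}

We keep the terminology of \cite{B+}. Algebras are associative and unital, and all modules and representations are finite dimensional. Write
$$A_i=\prod_{j=1}^{r_i}\Mat_{w_{ij}}(\K).$$
Let $E_{ij}$ be the identity of the $j$-th factor, and let $S_{ij}=\K^{w_{ij}}$ be the corresponding simple $A_i$-module, with standard basis $s_1,s_2,\ldots$. The number $w_{ij}$ is a \emph{weight}, called \emph{trivial} if it equals $1$. An $A$-module is a vector space carrying an action of each $A_i$, with no compatibility required.

\subsection{The quiver $\Gamma$}
The quiver $\Gamma$ has vertices $v_0$ and $v_{ij}$, for $1\le i\le m$ and $1\le j\le r_i$, and arrows $\alpha_{ij}^k:v_{ij}\to v_0$ for $1\le k\le w_{ij}$. A representation $X$ of $\Gamma$ amounts to vector spaces $X_0$ and $X_{ij}$ together with $m$ linear maps
$$\Psi_i:\bigoplus_j S_{ij}\otimes X_{ij}\longrightarrow X_0,\qquad s_k\otimes x\longmapsto X(\alpha_{ij}^k)(x).$$

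\begin{definition}
The representation $X$ is \emph{balanced} if every $\Psi_i$ is bijective. A dimension vector $d=(d_0,(d_{ij}))\in\Z_{\ge0}^{\Gamma_0}$ is \emph{balanced} if $\sum_j w_{ij}d_{ij}=d_0$ for all $i$.
\end{definition}

The domain of $\Psi_i$ is an $A_i$-module. If $X$ is balanced, transporting these actions makes $X_0$ an $A$-module, denoted $G(X)$. In the other direction, an $A$-module $M$ gives a representation $F(M)$ with
$$F(M)_0=M,\qquad F(M)_{ij}=\Hom_{A_i}(S_{ij},M),$$
and with the evaluation maps as the $\Psi_i$. (The maps $\varphi\mapsto\varphi(s_1)$ identify it with the representation $F(M)$ of \cite{B+}.) Since each $A_i$ is semisimple, $F(M)$ is balanced and $G(F(M))=M$. By the \emph{dimension vector} of $M$ we mean that of $F(M)$. Its entries are $d_0=\dim M$ and the multiplicities $d_{ij}=\dim(E_{ij}M)/w_{ij}$.

\subsection{Varieties and Grassmannians}
Let $\rep(\Gamma,d)$ be the vector space of all representations with $X_v=\K^{d_v}$ at each vertex $v$. If $d$ is balanced and $d_0=n$, the maps $\Psi_i$ identify this space with $\Mat_n(\K)^m$. The balanced representations then form the non-empty open subset
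$$\mathcal{C}_d\cong{\rm GL}_n(\K)^m.$$
As in \cite{B+}, we regard $\mathcal{C}_d$, through $G$, as the space of $A$-modules of dimension vector $d$.

The Euler form of $\Gamma$ is
$$\langle e,f\rangle=\sum_{v\in\Gamma_0}e_vf_v-\sum_{i,j}w_{ij}e_{ij}f_0.$$

\begin{lemma}\label{lem:count}
Let $d=e+f$ be a sum of two dimension vectors. The set $R_e\subseteq\rep(\Gamma,d)$ of representations having a subrepresentation of dimension vector $e$ is closed. If $\langle e,f\rangle<0$, then it is a proper subset.
\end{lemma}

\begin{proof}
The product of Grassmannians $\Gr=\prod_v\Gr(e_v,\K^{d_v})$ is projective of dimension $\sum_v e_vf_v$. Consider the closed set
$$Z=\{(X,Y)\in\rep(\Gamma,d)\times\Gr \mid X(\alpha_{ij}^k)(Y_{ij})\subseteq Y_0\text{ for all }i,j,k\}.$$
Its image in $\rep(\Gamma,d)$ is $R_e$, which is therefore closed. For fixed $Y$ and in bases adapted to $Y$, the condition on $X$ is that an $f_0\times e_{ij}$ block of each $X(\alpha_{ij}^k)$ vanishes. So every fibre of $Z\to\Gr$ is a linear subspace of $\rep(\Gamma,d)$ of codimension $\sum_{i,j}w_{ij}e_{ij}f_0$. Hence $\dim R_e\le\dim Z\le\dim\rep(\Gamma,d)+\langle e,f\rangle$.
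\end{proof}

\section{Stability and simplicity}

For a dimension vector $e$, put
$$\theta(e)=\sum_{i=1}^m\Big(\sum_j w_{ij}e_{ij}-e_0\Big).$$
Following King \cite{Ki}, a non-zero representation $X$ is \emph{$\theta$-stable} if $\theta$ vanishes on the dimension vector of $X$ and is negative on that of every subrepresentation other than $0$ and $X$. A dimension vector is \emph{$\theta$-stable} if it belongs to such a representation.

\begin{lemma}\label{lem:stable}
For a non-zero balanced representation $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is $\theta$-stable.
\item No subrepresentation other than $0$ and $X$ has a balanced dimension vector.
\item $G(X)$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ be a subrepresentation of dimension vector $e$. Each $\Psi_i$ maps $\bigoplus_jS_{ij}\otimes Y_{ij}$ injectively into $Y_0$. Thus $\theta(e)\le0$, with equality exactly when $e$ is balanced, that is, when all these maps are onto $Y_0$. This shows that (1) and (2) are equivalent. The $A_i$-submodules of $\bigoplus_jS_{ij}\otimes X_{ij}$ are precisely the spaces $\bigoplus_jS_{ij}\otimes Y_{ij}$ for subspaces $Y_{ij}\subseteq X_{ij}$. Therefore $Y\mapsto Y_0$ is a bijection from the subrepresentations with balanced dimension vector to the submodules of $G(X)$, and (2) is equivalent to (3).
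\end{proof}

\begin{proposition}\label{prop:open}
A non-zero balanced vector $d$ is $\theta$-stable if and only if it is the dimension vector of a simple $A$-module. In that case the simple modules form a dense open subset of $\mathcal{C}_d$.
\end{proposition}

\begin{proof}
If $M$ is simple, then $F(M)$ is $\theta$-stable by Lemma \ref{lem:stable}. Conversely, the $\theta$-stable locus in $\rep(\Gamma,d)$ is the complement of the finitely many closed sets $R_e$ with $e\ne0,d$ and $\theta(e)\ge0$. If it is non-empty, it meets $\mathcal{C}_d$ in a dense open subset, since $\rep(\Gamma,d)$ is irreducible. By Lemma \ref{lem:stable}, this subset is the set of simple modules.
\end{proof}

\section{Dimension vectors of simple modules}

Throughout this section, $d$ is a balanced dimension vector with $d_0=n\ge1$, and $q_i=\max_j d_{ij}/w_{ij}$. We first name the two exceptional families.

\begin{definition}
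Given $u=(u_1,\ldots,u_m)$ with $1\le u_i\le r_i$, let $\delta_u$ be the vector with entry $1$ at $v_0$, entry $1/w_{iu_i}$ at each $v_{iu_i}$, and zeros elsewhere. It is \emph{real} if at most one of the weights $w_{iu_i}$ is non-trivial. The minimal integral vector on its ray is then $w\delta_u$, where $w=\max_iw_{iu_i}$.
\end{definition}

\begin{definition}\label{def:special}
The vector $d$ is \emph{special isotropic} if exactly four of the $d_{ij}$ lie strictly between $0$ and $n$, and these four equal $n/2$ and have trivial weights.
\end{definition}

Since $d$ is balanced, the latter condition means that all non-zero $d_{ij}$ have trivial weights, and that they are $n/2,n/2$ for two values of $i$ and a single $n$ for every other $i$. Such a vector satisfies \eqref{eq:criterion} with equality. It is \emph{indivisible}, meaning that its entries have no common factor, exactly when $n=2$.

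\subsection{Existence}
The next lemma is the main step of the proof. The way its equality case is identified is similar to the end of the proof of \cite[Lemma 4.13]{B+}.

\begin{lemma}\label{lem:inequality}
Suppose that $d$ satisfies \eqref{eq:criterion}, and let $d=e+f$ with $e$ and $f$ non-zero balanced dimension vectors. Then $\langle e,f\rangle<0$, unless $d$ is special isotropic with $n>2$.
\end{lemma}

\begin{proof}
Put $a=e_0$ and $b=f_0$, so that $a,b>0$ and $a+b=n$. By \eqref{eq:square},
$$n^2e_{ij}f_{ij}+(be_{ij}-af_{ij})^2=d_{ij}(b^2e_{ij}+a^2f_{ij})\le q_iw_{ij}(b^2e_{ij}+a^2f_{ij}).$$
As $e$ and $f$ are balanced, the sum of the right hand side over $j$ is $q_i(b^2a+a^2b)=q_iabn$. Dropping the squares and summing over $i$ as well, we obtain
$$\sum_{i,j}e_{ij}f_{ij}\le\frac{ab}{n}\sum_iq_i\le(m-1)ab.$$
Hence $\langle e,f\rangle=\sum_{i,j}e_{ij}f_{ij}-(m-1)ab\le0$.

Suppose that $\langle e,f\rangle=0$. Then nothing was lost in any step, so
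$$\sum_iq_i=(m-1)n,\qquad d_{ij}=q_iw_{ij}\ \text{ whenever }d_{ij}\ne0,\qquad be_{ij}=af_{ij}\ \text{ for all }i,j.$$
The second condition gives $n=q_iN_i$, where $N_i=\sum_{j:\,d_{ij}\ne0}w_{ij}^2$ is a positive integer. The first then reads $\sum_i(1-1/N_i)=1$. Each non-zero term of this sum lies in $[\frac12,1)$, so two of the $N_i$ equal $2$ and the others equal $1$. Thus $d$ is special isotropic. Finally, if $n=2$, then $a=b$ and the third condition makes every $d_{ij}$ even, whereas four of them equal $1$. So $n>2$.
\end{proof}

\begin{proposition}\label{prop:exist}
If $d$ satisfies \eqref{eq:criterion}, then there is a simple $A$-module of dimension vector $d$, unless $d$ is special isotropic with $n>2$.
\end{proposition}

\begin{proof}
Outside the excluded case, Lemmas \ref{lem:count} and \ref{lem:inequality} show that the finitely many sets $R_e$ with $e\ne0,d$ balanced are proper closed subsets of the irreducible variety $\rep(\Gamma,d)$. Some $X\in\mathcal{C}_d$ therefore lies in none of them, and $G(X)$ is simple by Lemma \ref{lem:stable}.
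\end{proof}

\subsection{Two obstructions}
For trivial weights, the first obstruction is the well-known fact that large eigenspaces have a common vector; compare \cite[Lemma 2.14]{Ge}. The second is the classical observation that two idempotents cannot act irreducibly in dimension greater than two.

\begin{lemma}\label{lem:large}
Let $M$ be a simple $A$-module of dimension vector $d$. If \eqref{eq:criterion} fails, then $d$ is the minimal integral vector on the ray of a real $\delta_u$.
\end{lemma}

\begin{proof}
Number the simple modules so that $q_i=d_{i1}/w_{i1}$, and note that $q_iw_{i1}^2\le n$. The hypothesis says that $\sum_i(n-q_i)<n$, so $q_i\le n/2$ holds for at most one $i$. After reordering the factors, we have $q_i>n/2$, and hence $w_{i1}=1$, for all $i\ge2$. For these $i$, the algebra $A_i$ acts by scalars on the $q_i$-dimensional space $E_{i1}M$. Let $U=\bigcap_{i\ge2}E_{i1}M$, with $U=M$ if $m=1$. Then
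$$\dim M/U\le\sum_{i\ge2}(n-q_i)<q_1,$$
and consequently
$$\dim\Hom_\K(S_{11},M/U)<w_{11}q_1=\dim\Hom_{A_1}(S_{11},M).$$
So some non-zero $A_1$-homomorphism $S_{11}\to M$ has its image in $U$. The other factors act on this image by scalars, so it is an $A$-submodule, and it must be all of $M$. Thus $M=U$, and $M\cong S_{11}$ as an $A_1$-module. In other words, $d=w_{11}\delta_{(1,\ldots,1)}$.
\end{proof}

\begin{lemma}\label{lem:idempotents}
Let $M$ be a simple $A$-module of dimension vector $d$. If $d$ is special isotropic, then $n=2$.
\end{lemma}

\begin{proof}
All but two factors act on $M$ by scalars, and the remaining two act through $\K+\K P$ and $\K+\K Q$ for idempotents $P$ and $Q$ of rank $n/2$. Let $x$ be an eigenvector of $PQ$ on the non-zero space $PM$. The span of $x$ and $Qx$ is preserved by $P$ and $Q$, so it equals $M$. Since $n$ is even, $n=2$.
\end{proof}

\section{The criterion for simplicity}

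We can now state and prove \cite[Theorem 5.1]{B+}.

\begin{theorem}\label{thm:main}
Let $d$ be a balanced dimension vector of $\Gamma$ with $d_0=n\ge1$.
\begin{enumerate}
\item The vector $d$ is $\theta$-stable precisely in the following cases:
\begin{enumerate}
\item $d$ is the minimal integral vector on the ray of a real $\delta_u$;
\item $d$ is special isotropic and indivisible;
\item $d$ is not special isotropic and $\sum_{i=1}^m\max_j(d_{ij}/w_{ij})\le(m-1)n$.
\end{enumerate}
\item If some simple $A$-module has dimension vector $d$, then $d$ is $\theta$-stable, and so is as in {\rm (1)}.
\item If $d$ is $\theta$-stable, then the simple modules form a Zariski-dense open subset of the space of $A$-modules of dimension vector $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:open} gives (2) and (3). It also reduces (1) to showing that a simple module of dimension vector $d$ exists exactly in cases (a), (b) and (c).

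In case (a), every module in the non-empty set $\mathcal{C}_d$ is already simple over a factor $A_i$ for which $w_{iu_i}$ is largest. In cases (b) and (c), Proposition \ref{prop:exist} provides a simple module.

Conversely, suppose that a simple module exists. If $d$ is special isotropic, then (b) holds by Lemma \ref{lem:idempotents}. If it is not, then either \eqref{eq:criterion} holds, which is case (c), or it fails, and Lemma \ref{lem:large} gives (a).
\end{proof}

\begin{remark}
The definition of a special isotropic vector in \cite{B+} is printed with the requirement $n>2$, although the sentence following it and the theorem use the term for $n=2$ as well. Definition \ref{def:special} follows that usage. The other reading only moves the vectors of case (b) into case (c), so the theorem holds under either one.
\end{remark}

\end{document}
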